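# Universality in quantum parametric correlations from the matrix elements alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a criterion for the universality of the level dynamics of a single quantum system depending on one parameter. Suppose that the spectrum is properly unfolded, that distant levels produce only a common drift, and that the matrix of the perturbation between $L$ neighbouring eigenstates is within relative entropy $O(L)$ of a Gaussian matrix. Then the level velocities are Gaussian, the invariant scaling of Leboeuf and Sieber is unique, the spacings obey Wigner–Dyson statistics, and the parametric correlations are those of random matrix theory. No ensemble is needed, and no independence between levels and matrix elements is assumed. Two examples show that Gaussian velocities by themselves do not suffice.

---

Why should the spectrum of one definite Hamiltonian fluctuate like that of a random matrix? The conjecture that it does so when the classical dynamics is chaotic [1] is still open. It concerns the unfolded levels $\epsilon_j=\bar N(E_j)$, where $\bar N$ is the mean counting function. Simons and Altshuler [2] extended it to the motion of the levels with an external parameter $X$. Leboeuf and Sieber [3] then observed that a universal description must use the invariant parameter

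$$\mu=\int^X\sqrt{\langle v_X^2\rangle}\,dX ,\qquad v_X=\partial\epsilon_j/\partial X . \tag{1}$$

The higher moments of $v_X$ give other invariant parameters $\mu_m$. These coincide with $\mu$ when the velocities are Gaussian, and the Gaussian law was identified in Ref. [3] as a necessary condition for universality. Both this law and the validity of random matrix theory (RMT) were taken as inputs.

Attempts to derive RMT from the level dynamics go back to Pechukas and Yukawa [4]. They rest on a postulated equilibrium ensemble for the gas of levels [5], or on a Brownian model of its motion [6]. The rigorous results known to us use the randomness of a model. Cipolloni, Erdős and Schröder [7] proved gap universality in the family $H+xA$, sampled in $x$ only, for a typical Wigner matrix $H$. Bourgade and Huang [8] showed that loop equations characterize the RMT statistics, and verified them for Wigner matrices and random graphs. For a fixed Hamiltonian, random-looking matrix elements imply nothing about the levels, since the eigenvalues can be changed without touching the eigenvectors [9].

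We show here that along a *family* of Hamiltonians this freedom disappears. The matrix elements of the perturbation then determine the statistics of the levels and of their motion. The reason is a count of information. A sequence of $L$ levels, known to a fixed accuracy, carries $O(L)$ bits. Keeping the levels correlated with the matrix elements costs a fixed number of bits per level on each of arbitrarily many scales of the parameter.

Let $\beta=1$ for real and $\beta=2$ for complex Hamiltonians. Let $h(\mu)$ be the unfolded Hamiltonian, a self-adjoint operator whose resolvent is compact and continuously differentiable in norm. Its ordered eigenvalues $\epsilon_j(\mu)$ are taken to be simple for almost every $\mu$. Its eigenvectors $\varphi_j(\mu)$ are given independent uniform signs or phases. For the moment $\mu$ is any parameter; that it agrees with Eq. (1) will be a conclusion.

We consider a sequence of such families, labelled by $n\to\infty$, for instance higher and higher energy windows of one system. Statistics are obtained by drawing $\mu$ uniformly from an interval, and $j$ uniformly from a set of consecutive labels, both of diverging size. Further randomness is allowed but not required. For fixed $x$ and $k$, the pair $(\mu+x,j+k)$ has asymptotically the same distribution as $(\mu,j)$. We call this *stationarity*.

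The local data are

$$e_k=\epsilon_{j+k}(\mu)-\epsilon_j(\mu),\qquad v_{kl}=\langle\varphi_{j+k}|h'(\mu)|\varphi_{j+l}\rangle ,$$

so that $v_{00}$ is the velocity. We assume that they are tight, and denote by $Q$ any subsequential limit of their finite-dimensional distributions. Let $\gamma_L$ be the law on $L\times L$ real symmetric or Hermitian matrices with density proportional to $\exp(-\mathrm{Tr}\,V^2/2)$. Its diagonal entries have variance $1$ and its off-diagonal entries variance $\beta/2$. There are three conditions.

(i) *Unfolding.* Under every $Q$, $e_1>0$ almost surely, $e_k/k\to1$ in mean, and $k^{-1}\sum_{i=0}^{k-1}v_{ii}\to0$ in probability.

(ii) *Bounded information per level.* For every $Q$ there is a constant $C$ such that the law $Q_L$ of $(v_{kl})_{0\le k,l<L}$ satisfies

$$\int\ln\frac{dQ_L}{d\gamma_L}\,dQ_L\le CL\qquad\text{for all }L. \tag{2}$$

(iii) *Locality.* A finite piece of the flow is reproduced by a large basis of neighbouring states. To state this precisely, put

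$$G(x)=[h(\mu+x)-\epsilon_j(\mu+x)-\mathrm i]^{-1},\qquad Y(x)=G(x)\,h'(\mu+x)\,G(x),$$

and $Z(x)=(\epsilon_j(\mu+x)-\epsilon_j(\mu),\,G(x),\,Y(x))$. For a window $W=\{-R_1,\dots,R_2\}$, let $D_W=\mathrm{diag}(e_k)$ and $V_W=(v_{kl})$ act on the span of the $\varphi_{j+k}(\mu)$, $k\in W$, and set

$$P_W(x)=D_W+xV_W+\tfrac{\beta}{2}x^2\ln(R_2/R_1). \tag{3}$$

The last term cancels the mean second-order shift in an asymmetric window. Label the eigenvalues of $P_W$ in increasing order by $W$. Let $Z_W(x)$ be the triple formed in the same way from $P_W$ and its level $0$, with operators extended by zero. We require, for all $x$, $\kappa\ge1$ and $\zeta>0$,

$$\lim_{R\to\infty}\ \max_{R\le R_1,R_2\le\kappa R}\ \limsup_{n\to\infty}\ \mathbb P\big(\|Z(x)-Z_W(x)\|>\zeta\big)=0 . \tag{4}$$

Here and below, operators are measured in the operator norm.

Condition (ii) is weaker than the usual ansatz of independent Gaussian matrix elements. It allows the velocities, and any fixed number of neighbouring diagonals, to have non-Gaussian laws of finite relative entropy. It says nothing about how the $v_{kl}$ depend on the levels. Its normalization fixes the unit of $\mu$ through the *off-diagonal* elements.

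The reference model is the one used in Ref. [3],

$$h(\mu)=\rho\,[\cos(\mu/\rho)\,\Gamma_1+\sin(\mu/\rho)\,\Gamma_2],\qquad \rho=\sqrt{2N/\beta}\,/\pi . \tag{5}$$

Here $\Gamma_1,\Gamma_2$ are independent with law $\gamma_N$, and $|j-N/2|\le\sqrt N$, so that the mean spacing tends to one.

**Theorem.** *The model (5) satisfies (i)–(iii). For every sequence of families satisfying (i)–(iii), the following hold as $n\to\infty$.*

*(a) Every $L\times L$ block of $(v_{kl})$ converges in law to $\gamma_L$ and becomes independent of the $e_k$.*

*(b) The joint law of the $e_k$ converges to that of the bulk of the Gaussian orthogonal or unitary ensemble.*

*(c) For any finite sets of $k$ and $x$, the joint law of the positions $\epsilon_{j+k}(\mu+x)-\epsilon_j(\mu)$ and of the velocities $\epsilon'_{j+k}(\mu+x)$ converges, with the same limit as in the model (5).*

Conversely, (a) and (b) imply (i) and (ii). Among local families the criterion is therefore necessary and sufficient. We first prove (a), then show that all families satisfying the conditions have the same limit, and finally check the conditions for the model.

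We need a continuity property. Consider a pair of operators $(H,V)$ and a block of $K$ consecutive levels of $H$. One of them, $\lambda$, is marked; it is the first unless otherwise stated. Put $G=(H-\lambda-\mathrm i)^{-1}$. The block is called *$A$-regular* if its $K-1$ spacings and the two adjacent spacings lie in $[1/A,A]$, and if $Y=G(V+c)G$ has norm at most $A$ for some real $c$.

In a regular block the corresponding eigenvalues of the normal operator $G$ are simple and isolated. The matrix elements of $V+c$ are those of $Y$ multiplied by $(\lambda_k-\lambda-\mathrm i)(\lambda_l-\lambda-\mathrm i)$. Perturbation theory for isolated eigenvalues therefore gives:

($*$) *If $G$ and $Y$ change by a small amount $\zeta$ in norm, then the $K+1$ spacings and, for suitable phases, the $K\times K$ matrix of $V+c$ change by $O(\zeta)$. The constants depend only on $K$ and $A$.*

This applies in particular when $H$ and $V$ change by $O(\zeta)$ in norm. Indeed the new resolvent is then $\tilde G=(1-\tilde G\Delta)G=G(1-\Delta\tilde G)$ with $\|\Delta\|=O(\zeta)$. Note also that $\|Y(0)\|$ is tight, by Eq. (4) at $x=0$. By (i) and stationarity, a block of the true system at $\mu+x$ is thus regular with probability close to one if $A$ is large, and $A$ can be chosen *independently of $x$*.

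The central step is to show that the matrix elements are invariant under rotations of neighbouring eigenvectors, with the levels held fixed. Such an invariance has been proposed as an ansatz in the theory of thermalization [10]; here it is derived.

Fix $K$. The data of a block are its spacings $s$ and the traceless part $w$ of its $K\times K$ matrix of $V$. Let $\psi(s,w)$ be a Lipschitz function with $|\psi|\le1$ which does not depend on the phases of the eigenvectors. Assume that $\psi(s,OwO^\dagger)$ has zero Haar average over $O\in O(K)$ or $U(K)$. We claim that

$$\mathbb E_Q\,\psi=0 . \tag{6}$$

Suppose on the contrary that $\mathbb E_Q\psi=\theta>0$, and pass to a subsequence converging to $Q$. Choose $\delta\le\theta/20$ so small that

$$-\delta\ln\delta-(1-\delta)\ln(1-\delta)\le\theta^2/128 .$$

Choose $A\ge2$ such that, for large $n$, a block of the true system is $A/2$-regular with probability at least $1-\delta^2$.

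For a pair of $L\times L$ matrices $(H,V)$ with $L=KB$, divide the levels into $B$ consecutive blocks. The two end blocks count as irregular. Call the pair *biased* if at most $\delta B$ blocks fail to be $A$-regular, and the sum of $\psi$ over the regular blocks is at least $\theta B/2$. The following estimate concerns Gaussian matrices only.

**Lemma.** *There are $\eta,\Omega>0$, independent of $L$, with the following property. Let $D$ be any $L\times L$ matrix of the symmetry class, and let $x_1\ge\Omega$ and $x_{a+1}\ge\Omega x_a$ for $a<q$. Let $\mathcal A$ be the set of $V$ for which some $D'$ with $\|D'-D\|\le\eta$ makes all the pairs $(D'+x_aV,V)$, $a=1,\dots,q$, biased. Then*

$$\gamma_L(\overline{\mathcal A})\le \exp(-q\,\theta^2B/64). \tag{7}$$

To prove this, let $\mathcal A_r$ be the open $r$-neighbourhood of $\mathcal A$. We show that for each $x=x_a$

$$\gamma_L(\mathcal A_{\eta/x})\le \mathrm e^{-\theta^2B/64}\,\gamma_L(\mathcal A_{(\eta+2KA)/x}). \tag{8}$$

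If $\Omega\ge1+2KA/\eta$, these inequalities can be chained from $a=q$ down to $a=1$, which gives Eq. (7).

Every $V\in\mathcal A_{\eta/x}$ is within $\eta/x$ of some $V_0$ for which a pair $(D'+xV_0,V_0)$ is biased. Let $\mathcal T$ be the set of regular blocks of that pair, and let $\mathcal E$ be the open set of those $V$ which arise with a given $\mathcal T$. By the choice of $\delta$ there are at most $\exp(\theta^2B/128)$ possible sets $\mathcal T$.

For $V\in\mathcal E$, the matrix $H=D+xV$ is within $2\eta$ of $D'+xV_0$. Choose $\eta$ small. By ($*$), the blocks of $(H,V)$ in $\mathcal T$ then have length at most $2KA$ and bounded $w$, and

$$\sum_{b\in\mathcal T}\psi(s_b,w_b)\ge 3\theta B/8 . \tag{9}$$

Write $H=U\,\mathrm{diag}(\lambda)\,U^\dagger$ and use $(\lambda,U)$ as coordinates for $V=(H-D)/x$. Lebesgue measure is proportional to $\prod_{k<l}|\lambda_k-\lambda_l|^\beta d\lambda\,dU$. It is therefore preserved by $U\to UO$, where $O$ consists of independent Haar rotations $O_b$ of the blocks in $\mathcal T$.

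On $\mathcal E$, this map changes $H$ by a matrix $\Delta$ of norm at most $2KA$. In the eigenbasis of $H$, the matrix $\Delta$ is block diagonal and traceless on each block. The matrix $V$ changes by $\Delta/x$, so its image lies in $\mathcal F=\mathcal A_{(\eta+2KA)/x}$. Moreover $\mathrm{Tr}\,V^2$ changes by

$$2\,\mathrm{Tr}(V\Delta)/x+\mathrm{Tr}\,\Delta^2/x^2=O(B/x),$$

because only the bounded matrices $w_b$ enter $\mathrm{Tr}(V\Delta)$. For large $\Omega$ the Gaussian density thus changes by at most a factor $\exp(\theta^2B/128)$. Averaging over $O$ and changing variables, we obtain

$$\gamma_L(\mathcal E)\le \mathrm e^{\theta^2B/128}\int_{\mathcal F}\mathbb P_O\big[(\lambda,UO^\dagger)\in\mathcal E\big]\,d\gamma_L . \tag{10}$$

Fix $(\lambda,U)$, with block data $(s_b,w_b)$. If $(\lambda,UO^\dagger)\in\mathcal E$, the two matrices $V$ differ by at most $2KA/x$. The block matrices of the rotated point are therefore $O_bw_bO_b^\dagger+O(1/x)$. For large $\Omega$, Eq. (9) implies

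$$\sum_{b\in\mathcal T}\psi(s_b,O_bw_bO_b^\dagger)\ge\theta B/4 .$$

The terms are independent, centered and bounded by one. By Hoeffding's inequality the probability in Eq. (10) is at most $\exp(-\theta^2B/32)$. Summation over $\mathcal T$ gives Eq. (8) and proves the lemma.

We now apply it to the true matrices $D'=\mathrm{diag}(e_0,\dots,e_{L-1})$ and $V=(v_{kl})_{0\le k,l<L}$. Fix $x$, and let $n\to\infty$ and then $L\to\infty$. Apart from an arbitrarily small fraction near the ends, every block sees the $L$ levels as a window allowed in Eq. (4). The scalar term in Eq. (3) affects neither $s$ nor $w$.

By Eq. (4), property ($*$) and stationarity, the expected fraction of irregular blocks of $(D'+xV,V)$ is eventually at most $2\delta^2$. Likewise the expectation of $B^{-1}\sum_{\rm regular}\psi$ is at least $\theta-3\delta^2$. Markov's inequality shows that the pair is biased with probability at least

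$$\theta/2-3\delta^2-2\delta\ge\theta/4 .$$

Take $J$ scales $x_a=\Omega^a$. With probability at least $\theta/8$, the pair is biased on at least $q=\lceil\theta J/8\rceil$ of them. By (i), $e_{L-1}<2L$ with probability tending to one. Rounding the $e_k$ down to multiples of $\eta$ then yields one of at most $[\mathrm e(1+2/\eta)]^L$ nondecreasing sequences $D$.

Let $\mathcal B$ be the union of the closed sets $\overline{\mathcal A}$ over all these $D$ and all choices of $q$ scales. Since $\mathcal B$ is closed, the lower bound on its probability passes to the limit $n\to\infty$. For large $L$ we have

$$Q_L(\mathcal B)\ge\theta/10,\qquad \gamma_L(\mathcal B)\le2^J\,[\mathrm e(1+2/\eta)]^L\exp\Big(-\frac{J\theta^3L}{512K}\Big). \tag{11}$$

On the other hand, Eq. (2) and the entropy inequality give

$$Q_L(\mathcal B)\le\frac{CL+\ln2}{\ln[1/\gamma_L(\mathcal B)]}.$$

The constants $C$, $\eta$, $\theta$ and $K$ do not depend on $J$. Taking $J$ large and then $L$ large gives a contradiction. Since $\psi$ may be replaced by $-\psi$, Eq. (6) follows.

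Apply Eq. (6) to the difference between a bounded Lipschitz function and its Haar average. The function may first be averaged over the phases, which are uniform under $Q$. It follows that, for every $K$, the joint law of $(s,w)$ is invariant under $w\to OwO^\dagger$. In particular it is invariant under permutations of the indices of $w$.

This invariance turns Eq. (2) into exact Gaussianity. Let $I_p$ be the relative entropy of the off-diagonal entries of a $p\times p$ principal submatrix with respect to their Gaussian law. By permutation invariance it does not depend on the choice of the $p$ indices. A greedy choice gives at least $c_pK^2$ subsets of $p$ indices, no two of which share a pair. Relative entropy with respect to a product measure is superadditive, so $c_pK^2I_p\le CK$. Letting $K\to\infty$ gives $I_p=0$.

Every traceless matrix $F$ can be rotated to one with zero diagonal. Hence $\mathrm{Tr}(Fv)$ is a centered Gaussian of variance $\mathrm{Tr}\,F^2$ for every traceless $F$ of finite size. For general $F$, subtract $\mathrm{Tr}F/K$ times the $K\times K$ identity and let $K\to\infty$, using the last part of (i). Thus $Q_L=\gamma_L$.

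To obtain independence, let $f$ be a bounded function of $e_1,\dots,e_{p-1}$, and $g$ a bounded Lipschitz function of a $p\times p$ matrix. Take $K=rp$, and let $v^{(1)},\dots,v^{(r)}$ be the successive diagonal $p\times p$ blocks of $v$. As $r\to\infty$ the difference between $w$ and $v$ becomes negligible in each of them. Permutation invariance gives

$$\mathbb E_Q\big[f\,g(v^{(1)})\big]=\mathbb E_Q\Big[f\,\frac1r\sum_{i=1}^r g(v^{(i)})\Big]+o(1).$$

The $v^{(i)}$ are independent, so the right side tends to $\mathbb E_Qf\;\mathbb E_Qg$. Together with stationarity, this proves (a).

We turn to the levels. Let $Q$ and $Q'$ be limits of two sequences of families satisfying (i)–(iii). By (a), the eigenvalues of $\mathrm{diag}(e_0,\dots,e_{L-1})+\sqrt t\,V$ are distributed under $Q$ as Dyson's Brownian motion at time $t$,

$$d\lambda_i=dB_i+\frac\beta2\sum_{k\ne i}\frac{dt}{\lambda_i-\lambda_k},\qquad\lambda_i(0)=e_i .$$

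For $\beta\ge1$ this equation has a unique strong solution, without collisions [11]. Let $s_i(t)$ be its spacings. For every $t$ and every bounded Lipschitz function $f$ of finitely many consecutive spacings, Eq. (4), property ($*$) and stationarity give

$$\lim_{L\to\infty}\frac1L\sum_i\mathbb E\,f(s_i(t),s_{i+1}(t),\dots)=\mathbb E_Qf . \tag{12}$$

Let $\lambda'$ be the solution started from an independent sample $e'$ of $Q'$ and driven by the same Brownian motions. This coupling is taken from Ref. [12], and the monotonicity used below is the linear form of that in Ref. [13]. The difference $u=\lambda-\lambda'$ obeys

$$\dot u_i=\sum_{k\neq i}c_{ik}(u_k-u_i),\qquad c_{ik}=\frac{\beta}{2(\lambda_i-\lambda_k)(\lambda'_i-\lambda'_k)}>0 . \tag{13}$$

Regard this as a linear equation with given coefficients. For any solution, the increments $d_i=u_{i+1}-u_i$ satisfy

$$\dot d_i=\sum_{k>i+1}(c_{i+1,k}-c_{ik})(u_k-u_{i+1})+\sum_{k<i}(c_{ik}-c_{i+1,k})(u_i-u_k)-b_id_i$$

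with scalar coefficients $b_i$. The differences of the $c$'s in both sums are nonnegative, so nondecreasing sequences remain nondecreasing. By the maximum principle their range cannot grow. Splitting a general sequence into its increasing and decreasing parts, we conclude that the total variation $\sum_i|d_i|$ never increases.

Divide the indices into segments of $p$ spacings, with $L-1$ a multiple of $p$. Let $\xi$ denote the sum of the lengths of a segment in $e$ and in $e'$. Write $u(0)=u^{(1)}+u^{(2)}+u^{(3)}$, where $u^{(1)}$ interpolates $u(0)$ linearly between the ends of the segments. The remainder is called $u^{(2)}$ on segments with $\xi>M$, and $u^{(3)}$ on the others.

At all times, the expected total variations of the first two parts are at most $L\,\mathbb E|e_p-e_p'|/p$ and $2L\,\mathbb E[\xi;\xi>M]/p$, respectively. The third part is initially bounded by $M$. The energy identity for Eq. (13) therefore gives

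$$\int_0^\tau\sum_ic_{i,i+1}\,(d_i^{(3)})^2\,dt\le M^2L/2 .$$

When $s_i+s_i'\le M'$ we have $|d^{(3)}_i|\le M'c_{i,i+1}^{1/2}|d^{(3)}_i|$. By Eq. (12) and $\mathbb E_Qe_1=\mathbb E_{Q'}e'_1=1$, the expected fraction of the other indices is asymptotically at most $2/M'$. The Cauchy–Schwarz inequality now yields

$$\limsup_{L\to\infty}\frac1{L\tau}\int_0^\tau\!\sum_i\mathbb E\min(1,|s_i-s_i'|)\,dt\le\frac{\mathbb E|e_p-e_p'|}{p}+\frac{2\,\mathbb E[\xi;\xi>M]}{p}+\frac2{M'}+\frac{MM'}{\sqrt\tau}. \tag{14}$$

Let $\tau$, $M'$, $M$ and $p$ tend to infinity in this order. The right side vanishes by (i). Comparison with Eq. (12) gives $\mathbb E_Qf=\mathbb E_{Q'}f$. Together with (a), this shows that there is only one possible $Q$.

The flow is now determined as well. Use symmetric windows in Eq. (4), and apply ($*$) to a block centered on level $j$. As $R\to\infty$, the positions and velocities in (c) are approximated in probability by those of $D_W+xV_W$. Under $Q$ this matrix has almost surely a simple spectrum, so these quantities are almost surely continuous functions of the local data. Their laws therefore converge as $n\to\infty$, to a limit that depends only on $R$. By the approximation just made, these limits form a Cauchy sequence in the bounded Lipschitz metric. Hence the laws in (c) converge, with the same limit for all families.

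It remains to check the conditions for the model (5). There $h'(\mu)$ has law $\gamma_N$ and is independent of $h(\mu)$, which gives (ii) and the last part of (i). The rest of (i) follows from the classical convergence of the bulk spectrum to the sine process, which is simple and ergodic with unit density [11].

For (iii) we use a theorem of Najnudel and Virág [14]. In the present units it states that the number of eigenvalues in any interval of length $r$ differs from its semicircle value by $O(\ln(2+r))$ in mean square, uniformly in $N$.

Call an integer energy $E$ exceptional if, for some integer $r\ge r_0$, this difference exceeds $r^{3/4}$ on $[E-r,E]$ or on $[E,E+r]$. By Chebyshev's inequality this has probability tending to zero as $r_0\to\infty$, uniformly in $E$ and $N$. The same is then true of the integer part of $\epsilon_j$. Indeed $|\epsilon_j|\le2\sqrt N$ with probability tending to one, and the number of levels in $[E,E+1)$ has a bounded second moment, so we may sum over $E$ and use the Cauchy–Schwarz inequality.

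Put $\sigma_W=\sum_{k\notin W}1/e_k$. This counting estimate and a summation by parts against the semicircle density give, with probability tending to one as $N\to\infty$ and then $R\to\infty$,

$$|e_k|\ge|k|/2\quad\text{for }|k|\ge R^{1/12},\qquad \sigma_W=\ln(R_1/R_2)+o(1). \tag{15}$$

They also give $\sigma_{\{-r,\dots,r\}}=O(1)$ for all $R\le r\le N/4$. We condition on such a spectrum.

Let $\hat Z_W$ be the triple of $D_W+xV_W-\beta x^2\sigma_W/2$. By Eq. (15), $\hat Z_W-Z_W=o(1)$. Enlarge $W$ to a symmetric window, double it repeatedly while $r\le N/4$, and finally take all $N$ levels. Two successive windows satisfy

$$\{-r,\dots,r\}\subset W\subset W'\subset\{-C_\kappa r,\dots,C_\kappa r\},$$

with $r\ge R$ growing geometrically along the chain. We show that, for fixed $x_0\ge1$,

$$\sup_{|x|\le x_0}\|\hat Z_W(x)-\hat Z_{W'}(x)\|=O(r^{-1/6}) \tag{16}$$

with probability $1-O(r^{-1/13})$.

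Let $S=W'\setminus W$, let $T$ be the $W\times S$ block of $V$, and put $\sigma=\sum_{k\in S}1/e_k=O(1)$. Set $M=r^{1/12}$ and $\Lambda=|D_{W'}|+M$, and write $\|F\|_\Lambda=\|\Lambda^{-1/2}F\Lambda^{-1/2}\|$. By Eq. (15), $\mathrm{Tr}\,\Lambda^{-1}=O(\ln r)$ and $\mathrm{Tr}\,\Lambda^{-2}=O(1/M)$. With the stated probability,

$$\|V_{W'}\|=O(r^{1/2}),\qquad\|V_{W'}\|_\Lambda\le\frac1{4x_0},\qquad\big\|TD_S^{-1}T^\dagger-\beta\sigma/2\big\|_\Lambda\le r^{-1/3}. \tag{17}$$

The first bound is the standard one for a Gaussian matrix. The second follows from Wick's formula, which gives $\mathbb E\,\mathrm{Tr}(\Lambda^{-1/2}V_{W'}\Lambda^{-1/2})^4=O(M^{-1}\ln^2r)$. In the third, the matrix has centered entries of variance $O(1/r)$. Its weighted Hilbert–Schmidt norm therefore has mean square $O(r^{-1}\ln^2r)$.

Let $P$ be $D+xV$ on $W$ or on $W'$, possibly with $T$ replaced by $yT$, $0\le y\le1$. The second bound in Eq. (17) gives $D-\Lambda/4\le P\le D+\Lambda/4$, so the level $\lambda_0$ of $P$ satisfies $|\lambda_0|\le M/4$. A Neumann series gives $\|\Lambda^{1/2}(P-\mathrm iM)^{-1}\Lambda^{1/2}\|\le3$. Let $\chi$ be a normalized eigenvector for $\lambda_0$. From $\chi=(\lambda_0-\mathrm iM)(P-\mathrm iM)^{-1}\chi$, and from two applications of the resolvent identity, we obtain

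$$\|\Lambda^{1/2}\chi\|^2=O(M),\qquad\|\Lambda^{1/2}(P-z)^{-1}\Lambda^{1/2}\|=O(M)\quad(\mathrm{Im}\,z=1,\ |z|=O(M)). \tag{18}$$

For $|z|=O(M)$, the resolvent of $D_S+xV_S$ equals $D_S^{-1}+O(r^{-3/2})$. The self-energy $\Sigma(z)=T(D_S+xV_S-z)^{-1}T^\dagger$ therefore satisfies

$$\|\Sigma-\beta\sigma/2\|_\Lambda=O(r^{-1/3}),\qquad\|\partial_x\Sigma\|=O(r^{-1/2}).$$

At $y=0$ the levels coming from $S$ are at a distance of order $r$ from the origin, on the side given by their labels. So level $0$ of $W'$ is then level $0$ of $W$. Eliminate the component of $\chi$ in $S$, whose squared norm is $O(1/r)$. For almost every $y$,

$$\frac{d\lambda_0}{dy}=-2yx^2\langle\chi_W|\Sigma(\lambda_0)|\chi_W\rangle=-\beta yx^2\sigma+O(Mr^{-1/3}).$$

Integration over $y$, with $\sigma_W=\sigma+\sigma_{W'}$, proves Eq. (16) for the first component.

By the Schur complement formula, the $W\times W$ block of the resolvent on $W'$ is $[D_W+xV_W-x^2\Sigma(z)-z]^{-1}$. The other blocks and their $x$-derivatives are $O(Mr^{-1/2})$. By Eq. (18), replacing $\Sigma$ by $\beta\sigma/2$ changes this block by $O(M^2r^{-1/3})$, even after multiplication by $\Lambda^{1/2}$ on both sides. Its $x$-derivative at fixed $z$, which is $-Y$, then also changes by $O(M^2r^{-1/3})$. Adding the common scalar $-\beta x^2\sigma_{W'}/2$ and centering each resolvent on its own level $0$ produce errors of the same order. Since $M^2r^{-1/3}=r^{-1/6}$, Eq. (16) follows.

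The errors and the exceptional probabilities are summable along the chain. This proves Eq. (4), uniformly for $|x|\le x_0$, for the linear family $h(\mu)+xh'(\mu)$. With $c=\cos(x/\rho)$ and $\tilde x=\rho\tan(x/\rho)$, the model (5) satisfies

$$h(\mu+x)=c\,[h(\mu)+\tilde x h'(\mu)],\qquad h'(\mu+x)=h'(\mu)/c-(\tilde x/\rho^2)\,h(\mu+x).$$

Since $\rho^2$ is of order $N$ and $\epsilon_j=O(\sqrt N)$, these corrections change $Z$ by $o(1)$ in probability. The model thus satisfies (iii). This identifies the common limits in (b) and (c), and completes the proof of the theorem.

The last argument used only a counting estimate for the levels, which a Poisson sequence also obeys. At a *single* value of $\mu$, the three conditions are therefore compatible with Poisson statistics, in agreement with Ref. [9]. Universality comes from their holding at a *typical* value.

We can now return to the conclusions of Ref. [3]. By (a) the velocities of different levels are asymptotically independent standard Gaussians. Their empirical distribution at fixed $\mu$ therefore converges in probability to the Gaussian law. Whenever $v_{00}^{2m}$ is uniformly integrable, the invariant parameter

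$$\mu_m=\int\big[\langle v_X^{2m}\rangle/(2m-1)!!\big]^{1/2m}dX$$

satisfies $d\mu_m/d\mu\to1$ in mean. The parameter fixed by the off-diagonal elements is thus that of Eq. (1), and the uniqueness of the scaling is obtained without assuming Gaussian velocities.

If $v_{00}^2$ is uniformly integrable, (c) also shows that the correlator $\langle\epsilon_j'(\mu)\epsilon_j'(\mu+x)\rangle$ converges to that of RMT. The curvature requires locality for the second derivative as well. Suppose that $h$ is twice differentiable and that

$$\epsilon_j''+2\sum_{0<|k|\le R}|v_{0k}|^2/e_k\to0$$

in probability, as $n\to\infty$ and then $R\to\infty$. This holds in the model (5), where the omitted sum has conditional mean $-\beta\sigma_W=o(1)$ and variance $O(1/R)$. By (a) and (b), $k_\mu=\epsilon_j''/\pi\beta$ then has the same limit law as in that model. This is the known density proportional to $(1+k_\mu^2)^{-(\beta+2)/2}$ [15].

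The theorem also supplies the RMT input to the formula for the scaling factor. Let $\sigma_X^2$ be the off-diagonal variance of $\partial h/\partial X$, in the sense that $d\mu/dX=(2\sigma_X^2/\beta)^{1/2}$ makes the conditions hold. With uniform integrability as above, $\langle v_X^2\rangle$ is then asymptotic to $(2/\beta)\sigma_X^2$. The usual semiclassical estimate [16], which we do not prove, is $\sigma_X^2=\alpha\bar\rho/2\pi\hbar$. Here $\bar\rho$ is the mean level density and $\alpha$ is the time integral of the classical autocorrelation function of $\partial H/\partial X$. Inserting it gives

$$\langle v_X^2\rangle=\frac{\alpha\bar\rho}{\beta\pi\hbar},$$

the formula of Ref. [3]. The factor $2/\beta$ is now a consequence of the level dynamics.

Two examples show that Gaussian velocities cannot replace our conditions. The first is the diagonal family with levels $p_i+\mu g_i$, where the $p_i$ form a Poisson process of unit density and the $g_i$ are independent standard Gaussians. Its velocities are Gaussian with unit variance, but its spacings are Poissonian and its curvatures vanish. Condition (ii) fails.

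The second is a Gaussian matrix process of the kind studied in Ref. [17]. For a fixed $b>0$, take

$$h(\mu)=\rho\,\Gamma_1+b\,[\cos(\mu/b)\,\Gamma_2+\sin(\mu/b)\,\Gamma_3],$$

with three independent Gaussian matrices. It satisfies (i) and (ii), has Wigner–Dyson spacings, and is already parametrized as in Eq. (1). Yet its flow is periodic, with period $2\pi b$. Moreover $h''$ contributes to $\epsilon_j''$ an asymptotically independent Gaussian term of variance $1/b^2$, so the curvature distribution depends on $b$. Condition (iii) therefore cannot be dropped.

In conclusion, for a properly unfolded and local family of Hamiltonians, a bound on the information contained in the matrix elements of the perturbation implies Gaussian velocities, a unique invariant scaling, Wigner–Dyson statistics and universal parametric correlations. The result applies to a single deterministic family, sampled only in energy and in the parameter. It gives no rate of convergence, and we have not treated the symplectic class. Nor have we verified the conditions for a specific classically chaotic system. For such a system, the theorem reduces both the static and the parametric conjectures, averaged over the parameter, to conditions (i)–(iii).
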